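\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cL}{{\cal L}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\bf CARTAN CALCULUS FOR ARBITRARY VECTOR FIELDS\\ ON QUANTUM GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

{\small
The commutation relations among Lie derivatives and inner derivations on a
quantum group are extended from invariant vector fields to all vector fields.
This is done for every finite-dimensional bicovariant calculus, with no
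triangularity assumption. The relations involve an explicit exchange operator
and a bracket, which obeys a Jacobi identity. On $GL_q(N)$ and $SL_q(N)$ the
exchange operator satisfies the braid relation, and for transcendental $q$ a
Poincar\'e--Birkhoff--Witt theorem holds. Among the standard calculi on simple
quantum groups, with $q$ positive or transcendental, we determine all those
that admit an exchange operator satisfying the braid relation.}

\section{Introduction}

Every bicovariant differential calculus in the sense of Woronowicz~\cite{Wo}
has a quantum Lie algebra $V$ of left-invariant vector fields, with a braiding
$\sigma$ on $V\ot V$. Radko and Vladimirov~\cite{RV} placed functions, forms,
Lie derivatives and inner derivations in one algebra, the cross-product of the
graded Hopf algebra of forms with its dual. For $X,Y\in V$ they derived the
Cartan identity
\begin{equation}\label{cartan}
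\cL_X=d\,\imath_X+\imath_X\,d
\end{equation}
and the quantum counterparts of the classical relations
\begin{equation}\label{classical}
\imath_X\imath_Y+\imath_Y\imath_X=0,\quad
\cL_X\imath_Y-\imath_Y\cL_X=\imath_{[X,Y]},\quad
\cL_X\cL_Y-\cL_Y\cL_X=\cL_{[X,Y]}.
\end{equation}

On a Lie group these formulas hold for all vector fields. In the quantum case,
(\ref{cartan}) is known for general fields~\cite{SWZ,AS}, but the relations
(\ref{classical}) are harder to extend. Schupp~\cite[Sect.~7.2.5]{Sc} saw no way
to define the Lie derivative of a vector field along a non-invariant one.
Brackets defined on suitable tensors, or under invariance conditions, were
studied in~\cite{Be,JL,FMW}. The whole of (\ref{classical}) has been obtained
for algebras that are commutative with respect to a {\em symmetric}
braiding~\cite{GRR,We}; see \cite{As} for a recent account. This covers
cotriangular Hopf algebras, but not $GL_q(N)$.

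Here we remove that restriction. Let $\Xi$ be the space of all vector fields.
For every finite-dimensional bicovariant calculus we construct a bracket on
$\Xi$ and an operator $\tau$ on $\Xi\ot\Xi$ which replaces the transposition of
$X$ and $Y$ in the last two relations (\ref{classical}). The first relation
holds with a companion operator $\tau'$ (Theorem~\ref{main}). The bracket
satisfies a Jacobi identity (Theorem~\ref{jacobi}).

One would also like $\tau$ to satisfy the braid relation, as $\sigma$ does. We
achieve this whenever $\sigma^2=1$, and for the $N^2$-dimensional calculi on
$GL_q(N)$ and $SL_q(N)$ (Theorem~\ref{gl}). In general it cannot be achieved by
any linear operator. On simple quantum groups, the $N^2$-dimensional calculi on
$SL_q(N)$ are the only positive cases, up to one-dimensional summands
(Theorem~\ref{class}).

The construction combines two known ideas. One is the Yang--Baxter operator
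$a\ot b\mapsto ab\ot1+1\ot ab-a\ot b$ of an associative algebra, due to
Nuss~\cite{Nu}, with its variants due to D\u asc\u alescu and
Nichita~\cite{DN}. The other is the use of two operators subject to
$(1-\sigma)(1+\kappa)=0$, as in the calculus of Wess and Zumino~\cite{WZ}.

\section{Cross-product algebra and invariant vector fields}

Let $A$ be a complex Hopf algebra with invertible antipode, and $U$ its Hopf
dual. Let $\Gamma\ne0$ be a bicovariant first order calculus with a finite basis
$\omega^i$ of left-invariant forms, and $\Gamma^\wedge$ its Woronowicz complex.
Unadorned tensor products are over $\mathbb C$. We use the generators of
\cite[Sect.~VI]{RV} and omit their tildes:
$$
da=\omega^i(\chi_i\tr a),\qquad
\langle\gamma_i,\omega^ja\rangle=\delta_i^j\,\varepsilon(a).
$$
Let $V\subset U$ be the span of the $\chi_i$. For $x\in V$ put $\cL_x=x$, and
define $\imath_x$ linearly by $\imath_{\chi_i}=\gamma_i$.

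We recall what is needed from \cite{Wo,RV}. The space $V$ is stable under the
adjoint action $h\tr x=h_{(1)}xS(h_{(2)})$, which comes from a right
$A$-coaction. Also $\Delta x=x\ot1+x_{(-1)}\ot x_{(0)}$, where the last term
defines a $U$-coaction on $V$. Thus $V$ is a Yetter--Drinfeld module. For a
$U$-module $M$ we have the invertible map
\begin{equation}\label{psi}
\psi:V\ot M\to M\ot V,\qquad
\psi(x\ot m)=(x_{(-1)}\tr m)\ot x_{(0)}\equiv m'\ot x'.
\end{equation}
It is natural in $M$, and it is $A$-colinear when $M$ is a right $A$-comodule.
For $M=V$ it is the braiding $\sigma$. The bracket $C(x\ot y)=x\tr y$ equals
$1-\sigma$ followed by multiplication in $U$.

Let $\cal C$ be the subalgebra of the graded dual of $\Gamma^\wedge$ generated
by $U$ and the $\gamma_i$. The cross-product
${\cal G}=\Gamma^\wedge\rtimes{\cal C}$ is $\Gamma^\wedge\ot{\cal C}$ as a
vector space. For a form $\alpha$ one has in $\cal G$
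\begin{equation}\label{cross}
\cL_x\,\alpha=x\tr\alpha+\alpha'\cL_{x'},\qquad
\imath_x\,\alpha=\imath_x(\alpha)+(-1)^{|\alpha|}\alpha'\,\imath_{x'},
\end{equation}
where $\imath_x(a)=0$ and $\imath_x(da)=x\tr a$. Identity (\ref{cartan}) holds
for $X\in V$. We write $\cL\imath(x\ot y)=\cL_x\imath_y$, and similarly
$\imath\cL$, $\imath\imath$, $\cL\cL$. The relation
$h\,\imath_y=\imath_{h_{(1)}\tr y}\,h_{(2)}$ gives
\begin{equation}\label{inv}
\cL\imath(\xi)=\imath\cL(\sigma\xi)+\imath_{C\xi},\qquad \xi\in V\ot V.
\end{equation}

The action of $\cal G$ on forms is faithful. Indeed, if
$\sum\alpha_k\theta_k$ acts as zero, then $\sum\alpha_k({\rm id}\ot\theta_k)$
kills all $\Delta(\rho)(\beta\ot1)$. These tensors span
$\Gamma^\wedge\ot\Gamma^\wedge$, because the antipode is invertible. So
identities in $\cal G$ are the same as identities between operators on forms.

\begin{lemma}\label{indep}
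{\rm(a)} If $\imath\cL(\xi)+\imath_x=0$, then $\xi=0$ and $x=0$.\\
{\rm(b)} $\imath\imath(\xi)=0$ if and only if $\sigma\xi=\xi$.
\end{lemma}

\pf The element $h^i\gamma_i$ sends $\omega^ja$ to $h^j\tr a$, so it vanishes
only if all $h^i$ do. Together with (\ref{inv}) and $1\notin V$, this proves
(a). By (\ref{cartan}) and (\ref{inv}),
\begin{equation}\label{dii}
[d,\imath\imath(\xi)]=\imath\cL(\sigma\xi-\xi)+\imath_{C\xi}.
\end{equation}
Hence $\imath\imath(\xi)=0$ implies $\sigma\xi=\xi$. Conversely, if
$\sigma\xi=\xi$, then $C\xi=0$ and $\imath\imath(\xi)$ commutes with $d$. It
therefore kills $da\,db=d(a\,db)$. Being right $A$-linear, it kills $\Gamma^2$,
so it is the zero element of $\Gamma^{2*}$. \qed

\section{Explicit form of the commutation relations}

A general vector field is an element of $\Xi=A\ot V$. As in \cite{SWZ,AS}, put
$$
\imath_{ax}=a\,\imath_x,\qquad \cL_{ax}=a\,\cL_x+da\,\imath_x ,
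$$
so that (\ref{cartan}) holds on $\Xi$. We identify $\Xi^{\ot n}$ with
$A^{\ot n}\ot V^{\ot n}$ by moving all factors $V$ to the right with $\psi$.
For $n=2$ this reads
$$
ax\ot by\ \longleftrightarrow\ a\ot b'\ot(x'\ot y).
$$
Set $\nabla(ax\ot by)=a(x\tr b)\,y$. For a tensor written in the new form,
$T=a\ot b\ot\xi$, set
$$
sT=ab\ot\xi,\qquad j_1T=da\,b\ot\xi,\qquad j_2T=a\,db\ot\xi .
$$
We call $sT$ the symbol of $T$, and define it in the same way on
$\Xi^{\ot3}$. Moving functions and forms to the left by (\ref{cross}) gives
\begin{align}
\imath\imath(T)&=ab\,\imath\imath(\xi),\label{ii}\\
\cL\imath(T)&=\imath_{\nabla T}+ab\,\cL\imath(\xi)+da\,b\,\imath\imath(\xi),
\label{Li}\\
\imath\cL(T)&=\imath_{\nabla T}+ab\,\imath\cL(\xi)-a\,db\,\imath\imath(\xi).
\label{iL}
\end{align}

\begin{lemma}\label{crit}
Let $T,T'\in\Xi\ot\Xi$. The operator $\cL\imath(T)-\imath\cL(T')$ equals
$\imath_X$ for some $X\in\Xi$ if and only if
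\begin{equation}\label{cond}
sT'=\sigma\,sT,\qquad (1-\sigma)(j_1T+j_2T')=0 .
\end{equation}
In that case $X=\nabla(T-T')+C\,sT$.
\end{lemma}

\pf Subtract (\ref{iL}) for $T'$ from (\ref{Li}) and use (\ref{inv}). Apply
Lemma~\ref{indep}(a) to the component in $A\ot{\cal C}$, and
Lemma~\ref{indep}(b) to the component in $\Gamma\ot{\cal C}$. \qed

To solve (\ref{cond}), introduce two operators on $A\ot A$:
$$
P(a\ot b)=ab\ot1,\qquad D(a\ot b)=1\ot ab-a\ot b .
$$
Call an operator $\kappa$ on $V\ot V$ {\em admissible} if
$(1-\sigma)(1+\kappa)=0$. Call it {\em full} if
$\im(1+\kappa)=\ker(1-\sigma)$, and {\em covariant} if it commutes with the
coactions of $A$ and $U$.

The operator $\kappa=-1$ is always admissible, covariant and invertible. When
$V\ot V=\ker(1-\sigma)\oplus\im(1-\sigma)$, for instance when $\sigma$ is
diagonalizable, one can take $\kappa=1$ on the first summand and $\kappa=-1$
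on the second. This choice is also full, and it equals $\sigma$ if
$\sigma^2=1$.

\begin{theorem}\label{main}
For an admissible $\kappa$ put
\begin{equation}\label{tau}
\tau=P\ot\sigma+D\ot\kappa,\qquad \tau'=(P+D)\ot\kappa,\qquad
[T]=\nabla(T-\tau T)+C\,sT,
\end{equation}
and write $[X,Y]=[X\ot Y]$. Then for all $T\in\Xi\ot\Xi$
\begin{align}
\imath\imath(T)+\imath\imath(\tau'T)&=0,\label{R1}\\
\cL\imath(T)-\imath\cL(\tau T)&=\imath_{[T]},\label{R2}\\
\cL\cL(T)-\cL\cL(\tau T)&=\cL_{[T]}.\label{R3}
\end{align}
If $\tau T=T$, then $[T]=0$ and $\imath\imath(T)=0$. For $x\in V$ and
$Y\in\Xi$ one has $\tau(x\ot Y)=\psi(x\ot Y)$ and $[x,Y]=x\tr Y$. If $\kappa$ is
invertible, so is $\tau$. If $\kappa$ is covariant, then $\tau$, $\tau'$ and the
bracket are bicovariant.
\end{theorem}

\pf The Leibniz rule gives $s\tau=\sigma s$, $\ s\tau'=\kappa s$ and
$j_2\tau=\kappa j_1$. So (\ref{R1}) follows from (\ref{ii}) and
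Lemma~\ref{indep}(b), and (\ref{R2}) follows from Lemma~\ref{crit}. The
anticommutator of (\ref{R2}) with $d$ is (\ref{R3}).

If $\tau T=T$, then $sT\in A\ot\ker(1-\sigma)$, on which both $C$ and
$\imath\imath$ vanish. Since $D(1\ot b)=0$, we have $\tau=P\ot\sigma=\psi$ on
$V\ot\Xi$. Since $\nabla(P\ot\sigma)=0$, we get
$[x,by]=(x\tr b)y+b'(x'\tr y)=x\tr(by)$. The operator $\tau$ preserves $\ker s$.
It acts there as $-\kappa$, and on the quotient as $\sigma$, which gives
invertibility. Finally, for covariant $\kappa$ every map entering (\ref{tau}),
including $\psi$, commutes with both $A$-coactions. \qed

On $V\ot V$, relations (\ref{R2}) and (\ref{R3}) are those of \cite{RV}.

\section{Jacobi identity}

The Jacobi identity can be stated in a form that does not depend on $\kappa$.
Let $\Omega_u$ be the universal differential algebra of $A$, so that
$\Omega^1_u\subset A\ot A$ is the kernel of multiplication and
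$d_ua=1\ot a-a\ot1$. Put
$$
w(a\ot b\ot\xi)=d_ua\;b\ot\xi+a\,d_ub\ot\sigma\xi,\qquad
\Lambda_V=\im(1-\sigma),
$$
and define the space of antisymmetric tensors
$$
\Lambda=\{T\in\Xi\ot\Xi:\ sT\in A\ot\Lambda_V,\ \ wT=0\}.
$$

The space $\Xi\ot\Xi$ is spanned by the tensors $1\ot a\ot\xi$ and $\rho\ot\xi$
with $\rho\in\Omega_u^1$. The operator $1-\tau$ sends them to
$$
1\ot a\ot\xi-a\ot1\ot\sigma\xi\qquad\text{and}\qquad\rho\ot(1+\kappa)\xi .
$$
Both lie in $\Lambda$. Tensors of the first kind realize every symbol in
$A\ot\Lambda_V$, and $\Lambda\cap\ker s=\Omega^1_u\ot\ker(1-\sigma)$. Hence
$\im(1-\tau)\subset\Lambda$, with equality if $\kappa$ is full.

Let $\phi_V:\Lambda_V\to V$ be multiplication in $U$, and define
$\phi=\nabla+\phi_Vs:\Lambda\to\Xi$. Then $[T]=\phi(T-\tau T)$. A full $\kappa$,
not necessarily covariant, always exists. So (\ref{R3}) gives
\begin{equation}\label{phi}
\cL\cL(T)=\cL_{\phi T},\qquad T\in\Lambda .
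\end{equation}
As usual, $\sigma_i$ acts on the factors $i$ and $i+1$, and
$$
{\cal A}_3(\sigma)=(1-\sigma_1)(1-\sigma_2+\sigma_2\sigma_1)
=(1-\sigma_2)(1-\sigma_1+\sigma_1\sigma_2).
$$

\begin{theorem}\label{jacobi}
Let $Z\in(\Lambda\ot\Xi)\cap(\Xi\ot\Lambda)$ have its symbol in
$A\ot\im{\cal A}_3(\sigma)$. Then $J=(\phi\ot1-1\ot\phi)Z$ belongs to $\Lambda$,
and $\phi J=0$.
\end{theorem}

\pf {\em Invariant fields.} The map $h\ot g\mapsto(h_{(1)}\tr g)\ot h_{(2)}$
satisfies the braid relation on $U$, and it restricts to ${\mathbb C}1\oplus V$.
Put $C_1=C\ot1$ and $C_2=1\ot C$. The components of this relation from
$V^{\ot3}$ to $V\ot1\ot V$ and to $V\ot V\ot1$ are
$$
C_1\sigma_2\sigma_1=\sigma C_2,\qquad
C_1\sigma_2+C_2\sigma_1\sigma_2=\sigma C_1+\sigma C_2\sigma_1 .
$$
Consequently
\begin{align}
(\phi_V\ot1-1\ot\phi_V){\cal A}_3(\sigma)
&=C_1(1-\sigma_2+\sigma_2\sigma_1)-C_2(1-\sigma_1+\sigma_1\sigma_2)\notag\\
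&=(1-\sigma)(C_1-C_2+C_2\sigma_1).\label{jinv}
\end{align}

{\em The symbol of $J$.} Let $\cal T$ be the algebra generated by $A$ and $V$
with the sole relations $xb=x\tr b+b'x'$. As a left $A$-module it is
$\bigoplus_nA\ot V^{\ot n}$. It maps to $\cal G$, injectively in degrees
$\le1$. Put $r(\xi)=\xi-\phi_V\xi$ for $\xi\in\Lambda_V$, and let
${\cal R}=r(\Lambda_V)$. Moving $\xi$ past $b$ by $\psi$ gives an element
$b'\ot\xi'$ of $A\ot\Lambda_V$. The difference $r(\xi)b-b'r(\xi')$ has degree
$\le1$ and vanishes in $\cal G$, so it is zero. Thus
${\cal R}A\subset A{\cal R}$.

Let $m$ denote multiplication of vector fields in $\cal T$. For $T\in\Lambda$
we have $mT-\phi T=r(sT)\in A{\cal R}$. Therefore
$$
mZ-m(\phi\ot1)Z\in A{\cal R}V,\qquad
mZ-m(1\ot\phi)Z\in AV{\cal R}+A{\cal R}.
$$
Both elements have cubic part $sZ$. So the first equals $(r\ot1)sZ$, and the
second equals $(1\ot r)sZ$ modulo $A{\cal R}$. Subtracting and taking quadratic
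parts, we find
$$
sJ\in(\phi_V\ot1-1\ot\phi_V)\,sZ+A\ot\Lambda_V .
$$
By (\ref{jinv}), $sJ\in A\ot\Lambda_V$.

{\em The condition $wJ=0$.} The coproduct of $A$ extends to a coaction
$\Omega_u\to\Omega_u\ot\Gamma^\wedge$ which is a map of differential algebras.
So $\cal C$ acts on $\Omega_u$, and ${\cal G}_u=\Omega_u\rtimes{\cal C}$ obeys
(\ref{cross}). For $X\in V$, identity (\ref{cartan}) holds on $\Omega_u$: both
sides commute with $d_u$, have the same product rule, and agree on $A$. Hence
$d_u$ on $\Omega_u$ and the graded commutator with $d$ on $\cal C$ respect the
cross relations, and define a graded derivation $\delta$ of ${\cal G}_u$. With
$\delta$ in place of the commutator with $d$, the proofs of
(\ref{ii})--(\ref{phi}) apply in ${\cal G}_u$.

Apply (\ref{phi}) to the first two and to the last two factors of
$\cL\cL\cL(Z)$. This gives $\cL\cL(J)=0$ in ${\cal G}_u$. On the other hand,
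$\cL\cL(T)=\delta(\imath\cL(T))$. By (\ref{iL}) and (\ref{dii}), for
$T=a\ot b\ot\xi$ its component in $\Omega^1_u\ot{\cal C}$ is
$$
d_ua\;b\;\imath\cL(\xi)+a\,d_ub\;\imath\cL(\sigma\xi)
\pmod{\Omega^1_u\,\imath_V}.
$$
Lemma~\ref{indep}(a) now yields $wJ=0$, so $J\in\Lambda$. Then
$\cL_{\phi J}=\cL\cL(J)=0$, whence $\phi J=0$. \qed

\section{Braid relation}

We now ask when
\begin{equation}\label{braid}
\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2\qquad\text{on }\ \Xi^{\ot3}.
\end{equation}
We give a sufficient condition for the operator (\ref{tau}), and a necessary
condition that applies to every possible exchange operator.

\begin{prop}\label{suff}
The operator $\tau$ of (\ref{tau}) satisfies (\ref{braid}) if $\kappa$ is
covariant and
\begin{equation}\label{kappa}
\begin{gathered}
\kappa_1\kappa_2\kappa_1=\kappa_2\kappa_1\kappa_2,\qquad
\sigma_1\kappa_2\kappa_1=\kappa_2\kappa_1\sigma_2,\\
\kappa_1\sigma_2(\sigma_1-\kappa_1)=(\sigma_2-\kappa_2)\kappa_1\sigma_2 .
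\end{gathered}
\end{equation}
\end{prop}

\pf The maps $P,D$ are $U$-linear and $\sigma,\kappa$ are $U$-colinear. So
$\tau_i=P_i\sigma_i+D_i\kappa_i$ on $A^{\ot3}\ot V^{\ot3}$. For $i\le j\le k$,
let $e_{ijk}$ put the factors of $a\ot b\ot f$ in the places $i,j,k$, multiply
those that share a place, and fill empty places with $1$. For example,
$e_{133}(a\ot b\ot f)=a\ot1\ot bf$. With
$H=e_{133}+e_{223}-e_{233}-e_{123}$, expansion gives
\begin{align*}
\tau_1\tau_2\tau_1={}&e_{111}\sigma_1\sigma_2\sigma_1
+H\kappa_1\kappa_2\kappa_1+(e_{333}-e_{133})\sigma_1\kappa_2\kappa_1\\
&+(e_{222}-e_{112})\kappa_1\sigma_2\sigma_1
+(e_{122}-e_{222})\kappa_1\sigma_2\kappa_1,\\
\tau_2\tau_1\tau_2={}&e_{111}\sigma_2\sigma_1\sigma_2
+H\kappa_2\kappa_1\kappa_2
+(e_{333}-e_{133}-e_{222}+e_{122})\kappa_2\kappa_1\sigma_2\\
&+(e_{122}-e_{112})\sigma_2\sigma_1\kappa_2
+(e_{222}-e_{122})\sigma_2\kappa_1\sigma_2 .
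\end{align*}
Naturality of $\psi$ gives
$\kappa_1\sigma_2\sigma_1=\sigma_2\sigma_1\kappa_2$. By this and the first two
conditions (\ref{kappa}), the difference of the two expressions is
$$
(e_{222}-e_{122})\bigl(\kappa_1\sigma_2(\sigma_1-\kappa_1)
-(\sigma_2-\kappa_2)\kappa_1\sigma_2\bigr).
$$
It vanishes by the third condition. \qed

When (\ref{braid}) holds, Theorem~\ref{jacobi} applies to every
$Z\in\im{\cal A}_3(\tau)$.

\begin{prop}\label{nec}
Let $\tau$ be any linear operator on $\Xi\ot\Xi$ that satisfies (\ref{braid}),
and satisfies (\ref{R2}) with some bracket. Put
$K_i=\ker(1-\sigma_i)\subset V^{\ot3}$. Then for every polynomial $p$
\begin{equation}\label{N}
\im p(\sigma_1)+K_1+K_2=\im p(\sigma_2)+K_1+K_2 .
\end{equation}
\end{prop}

\pf Let $J_1,J_2,J_3:\Xi^{\ot3}\to\Gamma\ot V^{\ot3}$ replace $a\ot b\ot f$ by
$da\,bf$, $\ a\,db\,f$ and $ab\,df$ respectively. For $T\in\Xi\ot\Xi$ and
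$X\in\Xi$, their values on $T\ot X$ are obtained from $j_1T$, $j_2T$, $sT$, and
their values on $X\ot T$ from $sT$, $j_1T$, $j_2T$. In each case the passage
commutes with $\sigma$ acting on the two factors $V$ of $T$. So
Lemma~\ref{crit} gives
\begin{gather*}
J_3\tau_1=\sigma_1J_3,\qquad (1-\sigma_1)(J_2\tau_1+J_1)=0,\\
J_1\tau_2=\sigma_2J_1,\qquad (1-\sigma_2)(J_3\tau_2+J_2)=0 .
\end{gather*}
Let $\pi$ be the quotient map by $K_1+K_2$. Then
$\pi J_3\tau_2\tau_1=-\pi J_2\tau_1=\pi J_1$. Relation (\ref{braid}) implies
$p(\tau_1)\tau_2\tau_1=\tau_2\tau_1p(\tau_2)$. Composing with $\pi J_3$, we get
$$
\pi\,p(\sigma_1)J_3\tau_2\tau_1=\pi\,p(\sigma_2)J_1 .
$$
Since $J_1$ is onto and $\Gamma\ne0$, the right side of (\ref{N}) lies in the
left side. The operator $\sigma_1\sigma_2\sigma_1$ interchanges the two sides,
so they are equal. \qed

\section{Comparison with other approaches}

Suppose first that $\sigma^2=1$, and take $\kappa=\sigma$. Conditions
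(\ref{kappa}) hold, and $\tau=\tau'=(P+D)\ot\sigma$, where $P+D$ is Nuss's
involution. So all three relations (\ref{R1})--(\ref{R3}) hold with one
involutive solution of the braid relation. No commutativity of $A$, braided or
otherwise, is required.

In this case our bracket is the familiar one wherever that exists. Define
$e:\Gamma\ot V\to A$ by $e\psi(x\ot\rho)=\imath_x(\rho)$. By (\ref{cross}), $e$
is left $A$-linear and $\nabla=(e\ot1)j_2$. Suppose that a map
$t(a\ot b)=\tilde b\ot\tilde a$ satisfies $\tilde b\tilde a=ab$ and
$\tilde b\,d\tilde a=da\,b$. Then $t\ot\sigma$ and $\tau$ have the same
compositions with $s$ and $j_2$. By Lemma~\ref{crit} they give the same bracket,
although they are in general different operators. Taking for $t$ the
transposition on a classical group, we recover the Lie bracket. Taking the
symmetric braiding of a cotriangular Hopf algebra, we recover the bracket of
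\cite{We,As}.

Two features of those approaches cannot survive when $\sigma^2\neq1$.
{\em Let $\tau$ be any operator satisfying (\ref{R2}) with some bracket. If
(\ref{R1}) holds with $\tau'=\tau$, or if $\tau(\Xi\ot V)\subset V\ot\Xi$, then
$\sigma^2=1$.} In the first case (\ref{ii}) and (\ref{cond}) give
$\imath\imath(\xi+\sigma\xi)=0$, and Lemma~\ref{indep}(b) applies. In the second
case the first condition (\ref{cond}) forces
$\tau(a\ot1\ot\xi)=1\ot a\ot\sigma\xi$, and the second one then reads
$da\ot(1-\sigma^2)\xi=0$. So the operator $\tau'$ is needed, and $\tau$ cannot
be a natural braiding that carries each coefficient along with its field.

Finally, $\phi T$ acts on functions as the composite of the two vector fields
in $T$. Partial brackets of this kind appear in \cite{Be,FMW}. The additional
condition $wT=0$ in the definition of $\Lambda$ makes (\ref{phi}) valid on
forms of every degree.

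\section{$R$-matrix formulation on $GL_q(N)$}

Let $A$ be the function algebra of $GL_q(N)$ or of a simple quantum group. Take
an irreducible comodule $E$ with matrices $L^\pm$, and a central character
$\zeta$ of $A$. Jur\v co's calculus $\Gamma_{E,\zeta}$ has the entries of
$\zeta L^+S(L^-)-1$ as a basis of $V$; see \cite{Ju} and \cite[Ch.~14]{KS}. We
consider only pairs $(E,\zeta)$ for which these entries are independent. The
calculus in \cite[Sect.~VII]{RV} is the case of the vector comodule of $GL_q(N)$
and $\zeta=\varepsilon$.

The coproducts of $L^\pm$ show that $V\cong E^*\ot E$. Under $\psi$, the factor
$E$ passes a comodule by the $R$-matrix braiding, the factor $E^*$ passes it by
the inverse braiding, and $\zeta$ acts on that comodule. The character $\zeta$
acts trivially on $V$. Collecting the factors $E^*$ on the left gives the
standard description
\begin{equation}\label{RR}
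V^{\ot n}\cong E^{*\ot n}\ot E^{\ot n},\qquad
\sigma_i=\check R_i^{-1}\hat R_i
\end{equation}
(compare \cite[Sect.~2]{Sch}). Here $\check R$ and $\hat R$ are the braidings of
$E^*$ and of $E$. They are covariant operators on $V\ot V$, and they generate
two commuting actions of the braid group.

For the vector comodule of $GL_q(N)$ or $SL_q(N)$, or its dual, a common
rescaling gives the Hecke conditions
$$
\hat R-\hat R^{-1}=\check R-\check R^{-1}=\lambda,\qquad\lambda=q-q^{-1}.
$$

\begin{theorem}\label{gl}
For these $N^2$-dimensional calculi, $\kappa=\check R\hat R$ is admissible.
Relations (\ref{R1})--(\ref{R3}) hold with the invertible bicovariant operators
$$
\tau=(P\check R^{-1}+D\check R)\,\hat R,\qquad
\tau'=(P+D)\,\check R\hat R ,
$$
and both satisfy the braid relation. For transcendental $q$, the algebra
generated by $\Xi$ with relations $T-\tau T=[T]$ has the
Poincar\'e--Birkhoff--Witt property: its associated graded algebra is the
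quadratic algebra with relations $T=\tau T$.
\end{theorem}

\pf We have $(1-\sigma)(1+\kappa)=1+\lambda\hat R-\hat R^2=0$. The first two
conditions (\ref{kappa}) follow from the braid relations for $\hat R$ and
$\check R$. Since $\sigma-\kappa=-\lambda\hat R$, both sides of the third equal
$-\lambda\check R_1\check R_2^{-1}\hat R_1\hat R_2\hat R_1$. So
Theorem~\ref{main} and Proposition~\ref{suff} apply. The operator $\tau'$ is a
tensor product of two solutions of the braid relation.

Let $q$ be transcendental. On $\ker(1-\sigma)$ the eigenvalues of $\kappa$ are
$q^{\pm2}$. So $\kappa$ is full, and the defining relations are $T=\phi T$ for
$T\in\Lambda$. Put $t=P\check R^{-1}+D\check R$. From
$$
P^2=P,\qquad PD=0,\qquad D^2=-D,\qquad DP=1+D-P
$$
we get $t^2=1-\lambda t$. The $t_i$ commute with the $\hat R_j$, and they
satisfy the braid relations because the $\tau_i$ do. Hence $t_i^{-1}$ and
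$\hat R_i$ make $\Xi^{\ot n}$ a module over the tensor square of the Hecke
algebra, which is semisimple.

The quadratic algebra is Koszul if, for each $n$, the subspaces
$\im(1-t_i\hat R_i)$ generate a distributive lattice \cite[Ch.~2]{PP}. As in the
theory of matrix bialgebras of Hecke type \cite{Ha}, this can be checked on
irreducible modules. Each of these occurs in the $n$-th tensor power of the
space of generators of the $n\times n$ quantum matrix algebra. That algebra is
Koszul, so the lattice is distributive.

For a Koszul algebra, the Poincar\'e--Birkhoff--Witt property holds once
$\phi\ot1-1\ot\phi$ maps $(\Lambda\ot\Xi)\cap(\Xi\ot\Lambda)$ into
$\ker\phi\subset\Lambda$ \cite{BG}. Woronowicz's exterior algebra is quadratic
for these calculi \cite[Theorem~3.3]{Sch}, so
$(\Lambda_V\ot V)\cap(V\ot\Lambda_V)=\im{\cal A}_3(\sigma)$. The required
inclusion is therefore Theorem~\ref{jacobi}. \qed

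\section{Other simple quantum groups}

Let $G$ be a simple, simply connected complex group. Let $\Gamma$ be a finite
direct sum of calculi $\Gamma_{E,\zeta}$ on $G_q$. For generic $q$, every
finite-dimensional bicovariant calculus has this form \cite{BS}.

\begin{theorem}\label{class}
Let $q\ne1$ be positive or transcendental. The following are equivalent.

{\rm(i)} Some linear operator $\tau$ on $\Xi\ot\Xi$ satisfies (\ref{braid}), and
satisfies (\ref{R2}) with some bracket.

{\rm(ii)} Either all the comodules $E$ are trivial, or $G=SL(N)$, exactly one
summand has non-trivial $E$, and this $E$ is the vector comodule or its dual.

\noindent Under {\rm(ii)}, $\tau$ can be taken invertible, bicovariant and of
the form (\ref{tau}).
\end{theorem}

In particular, (i) fails for the vector comodules of the orthogonal groups in
this class, and of the symplectic groups of rank at least two.

\medskip
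\noindent{\em Proof that (ii) implies (i).} Let $V_E$ be the non-trivial
summand of $V$, if there is one. On a pair of summands of which one is
one-dimensional, $\sigma$ is the transposition. Take $\kappa=\check R\hat R$ on
$V_E\ot V_E$ and $\kappa=\sigma$ elsewhere. On $V_E^{\ot3}$, conditions
(\ref{kappa}) have been checked. On any other triple of summands, at most one
pair is exchanged by something other than the transposition. In the first two
conditions, that pair is exchanged by the same operator on both sides. In the
third, both sides vanish unless the first two factors are $V_E$, and then both
are $\sigma-\kappa$ up to the same transpositions. So Proposition~\ref{suff}
applies. \qed

\noindent{\em Proof that (i) implies (ii).} We use only (\ref{N}). For the
spectral projections of $\sigma$, it is a condition on ranks of matrices whose
entries are rational functions, over $\mathbb Q$, of a fractional power of $q$.
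The transcendental case thus reduces to the case $q>0$, which we now assume.

Fix a summand with non-trivial $E$, of highest weight $\mu$. Let $b$ be the
multiple of $\hat R$ that fixes the tensor square of a highest weight vector.
We use two standard facts, see \cite[Sect.~8.4]{KS} and \cite[Ch.~2]{NT}. First,
$b$ is self-adjoint for the invariant scalar product. Second, its eigenvalues
are
\begin{equation}\label{eig}
\pm\,q^{(c(\nu)-c(2\mu))/2},\qquad c(\nu)=(\nu,\nu+2\rho).
\end{equation}
Here $\nu$ runs over the highest weights of the classical symmetric square of
$E$ (sign $+$) and of its exterior square (sign $-$). For $\nu\ne2\mu$ one has
$c(\nu)<c(2\mu)$. So the eigenvalues other than $1$ have moduli all smaller
than $1$, or all greater than $1$.

By (\ref{RR}), the braid group module $V_E^{\ot3}$ is isomorphic to
$\End(E^{\ot3})$, with $\sigma_i$ acting as conjugation by $b_i$. (The reversal
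of factors under duality is undone by $b_1b_2b_1$.) By self-adjointness,
$E^{\ot3}$ is an orthogonal sum of subspaces $W$ irreducible under $b_1,b_2$. We
call them constituents. The trivial module is one of them. The spectrum of $W$
means the set of eigenvalues of $b_1$, or equally of $b_2$, on $W$.

For a direct summand $M$ of the braid group module $V^{\ot3}$, let $M_i(z)$ be
the $z$-eigenspace of $\sigma_i$. Condition (\ref{N}) says that
\begin{equation}\label{NM}
M_1(z)\equiv M_2(z)\pmod{M_1(1)+M_2(1)}.
\end{equation}
This applies to $M=\Hom(W',W)$ for any two constituents.

\medskip
{\em Step 1. Constituents with disjoint spectra are one-dimensional.}
For $M=\Hom(W',W)$ we have $M_i(1)=0$, so (\ref{NM}) gives $\sigma_1=\sigma_2$.
Then $b_2^{-1}b_1$ is scalar on $W$ and on $W'$, and the claim follows from
irreducibility.

\medskip
{\em Step 2. A spectrum that contains $1$ has at most two elements.}
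Suppose that the spectrum of $W$ contains $1$ and at least two other numbers.
Choose $y$ in it with $|\log|y||$ maximal. The only pair of eigenvalues with
ratio $y$ is $(y,1)$. Let $F_i\subset W$ be the sum of these two eigenspaces of
$b_i$, and $p_i$ the orthogonal projection onto it. In $M=\End W$, the space
$$
{\cal B}_i=M_i(1)+M_i(y)+M_i(y^{-1})
$$
is the $*$-algebra of operators that preserve $F_i$ and each remaining
eigenspace of $b_i$. Put ${\cal B}={\cal B}_1\cap{\cal B}_2$. By (\ref{NM}),
${\cal B}_1={\cal B}+M_1(1)$.

We claim that $\cal B$ restricts onto $\End F_1$. Otherwise its restriction
commutes with a projection $e\ne0,1$. Let $f$ be the projection of $F_1$ onto
the fixed vectors of $b_1$. Then $\End F_1$ is the sum of the commutants of $e$
and $f$. The commutator $[e,f]$ is orthogonal to both commutants for the trace
form, so it vanishes. As $e$ and $f$ are both non-trivial, there are two
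non-zero joint eigenspaces on which both $e$ and $f$ take different values. A
non-zero map from one to the other is not in the sum of the commutants. This
proves the claim.

Choose $\beta_1\in{\cal B}$ that agrees with $b_1$ on $F_1$. Conjugation by
$\Theta=b_1b_2b_1$ interchanges $b_1$ and $b_2$, so it preserves $\cal B$. With
$\beta_2=\Theta\beta_1\Theta^{-1}$ and $b_i^0=b_i(1-p_i)$ we have
$$
b_i=\beta_ip_i+b_i^0 ,
$$
where $p_i$ and $b_i^0$ lie in the commutant ${\cal B}'$. The centre of $\cal B$
therefore commutes with both $b_i$, and consists of scalars. Hence
$\End W={\cal B}\ot{\cal B}'$. Since automorphisms of a matrix algebra are
inner, $\Theta=g\ot g'$. Multiplying $\Theta=b_1b_2b_1$ on both sides by $1-p_1$
gives
$$
g\ot(1-p_1)g'(1-p_1)=\beta_2\ot b_1^0p_2b_1^0+1\ot b_1^0b_2^0b_1^0 .
$$
If $\beta_2$ were in the span of $1$ and $g$, then
$\beta_1=g^{-1}\beta_2g=\beta_2$ would commute with both $b_i$ and be scalar.
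This is false on $F_1$. Therefore $b_1^0p_2b_1^0=0$, and self-adjointness gives
$p_2(1-p_1)=0$. So $F_1=F_2$ is a proper non-zero invariant subspace of $W$, a
contradiction.

\medskip
Two projections act irreducibly only in dimension at most two. Apply Step~1
with the trivial constituent, and then Step~2. Every constituent of dimension
greater than one is then two-dimensional, with $1$ in its spectrum. Such a
constituent $W_0$ exists, since otherwise $b_1=b_2$ and $b$ would be scalar. Let
its spectrum be $\{1,x\}$.

\medskip
{\em Step 3. Let $W$ be an irreducible two-dimensional braid group module with
spectrum $\{1,y\}$, where $y\ne1,x,x^{-1}$. Then $M=W\ot W_0^*$ violates
(\ref{NM}).}
Let $u_i\in W$ and $f_i\in W_0^*$ be non-zero vectors fixed by the $i$-th
generator. By irreducibility they form bases. The eigenvalues $1$ and $x^{-1}$
of $\sigma_i$ are simple, and $M_i(1)$ is spanned by $u_i\ot f_i$. Modulo these
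two vectors, $M_1(x^{-1})$ is spanned by $u_1\ot f_2$ and $M_2(x^{-1})$ by
$u_2\ot f_1$. These are independent.

\medskip
{\em Step 4. The comodule $E$.}
By Step~3, every two-dimensional constituent has spectrum $\{1,x\}$. By Step~1,
applied with $W_0$, every one-dimensional constituent has eigenvalue $1$ or
$x$. So $b$ has exactly two eigenvalues. By (\ref{eig}), the classical Casimir
operator is scalar on the symmetric square and on the exterior square of $E$,
with different values. For dual bases $X_k,X^k$ of the Lie algebra
$\mathfrak g$, the transposition of $E\ot E$ is therefore a linear combination
of $1$ and $\sum X_k\ot X^k$. Hence ${\mathfrak g}+{\mathbb C}1=\End E$, that
is, ${\mathfrak g}={\mathfrak{sl}}(E)$. In particular $x=-q^{-2}$.

\medskip
{\em Step 5. There is at most one non-trivial summand.}
Suppose two summands have the same $E$. Their sum is $V_E\ot{\mathbb C}^2$, with
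the transposition acting on the factors ${\mathbb C}^2$. Its cube has the
summand $W\ot W_0^*$, where $W$ is the two-dimensional irreducible
representation of the symmetric group $S_3$. Step~3 with $y=-1$ excludes this.

It remains to exclude two summands with comodules $E$ and $E^*$, for $N\ge3$.
In the analogue of (\ref{RR}), take highest weight vectors in the left group of
factors, and the multiplicity space of $E$ in the right group. This gives a
summand $M=M'\oplus M''\oplus M'''$, whose parts are the multiplicity spaces of
$E$ in
$$
E\ot E\ot E^*,\qquad E\ot E^*\ot E,\qquad E^*\ot E\ot E .
$$
Each part is two-dimensional. On $M'$ the operator $\sigma_1$ has eigenvalues
$1$ and $x$. It interchanges $M''$ and $M'''$, and on each of them $\sigma_1^2$
has eigenvalues $1$ and $q^{-2N}$. The operator $\sigma_2$ behaves
symmetrically.

In each part let $\ell_i$ be the line fixed by $\sigma_i^2$. Then
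$\ell_1\ne\ell_2$. In $M''$, the orthogonal complements of these lines are
spanned by the two insertions of an invariant vector, which are not
proportional. In $M'$ and $M'''$, the insertion of an invariant vector is not
an eigenvector of $b$, because $b$ is not scalar. Now
$$
M_1(1)=\ell_1'\oplus(1+\sigma_1)\ell_1'',\qquad
M_2(1)=\ell_2'''\oplus(1+\sigma_2)\ell_2'',
$$
with $\sigma_1\ell_1''=\ell_1'''$ and $\sigma_2\ell_2''=\ell_2'$. So the
quotient of $M$ by $M_1(1)+M_2(1)$ is identified with $M''$. Since $N\ge3$, the
space $M_1(x)$ is a complement of $\ell_1'$ in $M'$, and its image is
$\ell_2''$. Likewise the image of $M_2(x)$ is $\ell_1''$. This contradicts
(\ref{NM}). \qed

Theorems~\ref{main} and~\ref{jacobi} remain valid for the calculi excluded by
Theorem~\ref{class}; it is the braid relation that fails for them. For a
general Hopf algebra, we do not know a condition on $\sigma$ that is both
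necessary and sufficient for statement (i).

\end{document}
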